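\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry,enumitem,hyperref}
\title{Dense trajectories over o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\rk}{rk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
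\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}_{\mathrm{oring}}}
\newcommand{\Rexp}{\mathbb{R}_{\exp}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ns}[1]{{}^{*}#1}
\newcommand{\ag}[1]{{\langle#1\rangle}}
\newcommand{\se}{\subseteq}

\begin{document}

\begin{abstract}
Zhang proved, under a Schanuel-type conjecture, that adding the graphs $\Gamma_r$ of the power functions on the unit circle to the real field produces no new open sets. We replace the real field by any o-minimal structure that defines no arc of an irrational $\Gamma_r$, and we replace the conjecture by a finiteness property in the style of Shapiro's conjecture. For generic exponents the resulting theorem is unconditional, and the condition on the structure is necessary as well as sufficient. For arbitrary exponents we determine the open sets definable in the expansion of the real field by any family of trajectories of linear vector fields, assuming Schanuel's conjecture and, in one case, the conjecture on intersections with tori.
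\end{abstract}

\maketitle

\section{Introduction}

One way to measure the complexity of an expansion of the real field $\Ro=(\bR,<,+,\cdot,0,1)$ is to ask which open sets it defines. We say that an expansion of a structure $\R$ on $\bR$ has \emph{no new open sets} if every open subset of $\bR^n$ that it defines is already definable in $\R$. This paper is about expansions by \emph{trajectories}, that is, sets $\{e^{tA}v\mid t\in\bR\}$ with $A$ a real square matrix and $v$ a real vector.

Let $S\se\bR^2$ be the unit circle and let $\ex(t)=e^{2\pi it}$. Unbounded trajectories are locally closed, and Miller \cite{Mi11} studied the expansions by locally closed trajectories. The bounded trajectories are linear images of the sets
\[\Gamma_a:=\{(\ex(a_1t),\dots,\ex(a_nt))\mid t\in\bR\}\se S^n,\qquad a\in\bR^n,\]
which are dense in a subtorus and usually not locally closed. We write $\Gamma_r$ for $\Gamma_{(1,r)}$. For an expansion $\R$ of $\Ro$ and a subfield $K\se\bR$, consider the two-sorted structure
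\[\R^K:=(V,\R,\ex),\]
where $V$ is $\bR$ viewed as a $K$-vector space. It defines $\Gamma_a$ for all $a\in K^n$.

Zhang \cite{Zh26} proved that $\Ro^K$ has no new open sets if $K$ is finitely generated and satisfies the Schanuel conjecture for $K$-powers, SC$_K$. By Bays, Kirby and Wilkie \cite{BKW10}, this hypothesis holds when $K$ is generated by exponentially algebraically independent numbers. We weaken the hypothesis and enlarge the underlying structure.

\begin{definition}\label{def:intro}
Let $\R$ be an o-minimal expansion of $\Ro$.
\begin{itemize}
\item $\R$ is \emph{rational on the circle} if it defines no arc $\{(\ex(t),\ex(st))\mid |t|\leq\varepsilon\}$ with $s\notin\bQ$ and $\varepsilon>0$.
\item $K$ has the \emph{Shapiro property over $\R$} if the following holds. Let $D\se\bR^n$ be defined by linear equations over $K$, and let $W\se S^n$ be definable with $\dim D+\dim W<n$. Then $\{x\in D\mid\ex(x)\in W\}$ is covered by finitely many hyperplanes $\nu\cdot x=c$ with $\nu\in\bZ^n\setminus\{0\}$ and $c\in\bR$.
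\end{itemize}
\end{definition}

When $D$ is a line and $W$ is cut out by two coprime Laurent polynomials, the second condition is the case of real zeros in Shapiro's conjecture on common zeros of exponential sums; see \cite{DMT14}. It asks only for finiteness, not for the algebraic independence of particular numbers.

\begin{maintheorem}\label{thm:1}
Let $\R$ be an o-minimal expansion of $\Ro$ that is rational on the circle. If a subfield $K\se\bR$ has the Shapiro property over $\R$, then $\R^K$ has no new open sets.
\end{maintheorem}

Over $\Ro$, the conjecture SC$_K$ implies the Shapiro property (Proposition \ref{prop:shapiroSC}), so Theorem \ref{thm:1} contains Zhang's theorem. For generic exponents we need no conjecture, and we obtain an exact criterion.

\begin{maintheorem}\label{thm:2}
Let $\R$ be an o-minimal expansion of $\Ro$ in a countable language.
\begin{enumerate}
\item If $\R$ is rational on the circle, then there is a countable real closed field $C\se\bR$ such that $\R^K$ has no new open sets whenever $K$ is linearly disjoint from $C$ over $\bQ$. In particular, $(\R,\Gamma_r)$ has no new open sets for $r\notin C$.
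\item Otherwise, $(\R,\Gamma_r)$ has new open sets for all but countably many $r$.
\end{enumerate}
\end{maintheorem}

The real exponential field $\Rexp$ is rational on the circle. So, unconditionally, every open set definable in $(\Rexp,\Gamma_r)$ is definable in $\Rexp$, for all but countably many $r$. Already for $\R=\Ro$, part (1) relaxes the condition of \cite{BKW10}: generators that are merely algebraically independent over $C$ suffice. For example, $K=\bQ(r,e^r,\sin r)$ is covered for all but countably many $r$.

Our third theorem treats all trajectories at once. Zhang's result is the case where all of them are bounded. SC denotes Schanuel's conjecture, and CIT the conjecture on intersections with tori.

\begin{maintheorem}\label{thm:3}
Let $\G$ be a set of trajectories, and let $\G_0$ consist of its unbounded members. Every open set definable in $(\Ro,\G)$ is definable in $(\Ro,\G_0)$ under each of the following assumptions.
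\begin{enumerate}
\item SC holds, and $(\Ro,\G_0)$ is not interdefinable with $\Rexp$.
\item SC and CIT hold.
\item $\G_0$ is countable, and the bounded members of $\G$ are linear images of sets $\Gamma_a$ with coordinates in a field that is linearly disjoint from a certain countable field depending only on $\G_0$.
\end{enumerate}
\end{maintheorem}

In each case it follows that $(\Ro,\G)$ either defines $\bZ$, or has the same open sets as an expansion of $\Ro$ by real power functions, by the real exponential, or by a single logarithmic spiral.

We do not prove that $\Ro^K$ has no new open sets for every $K$ unconditionally. That statement would imply that $\Gamma_a\cap W$ has semialgebraic closure for every $a$ and every algebraic set $W\se S^n$. In particular, the common real zeros of two coprime exponential sums could not give an infinite convergent sequence in the torus. Shapiro's conjecture is open, and the best general result known to us, a polylogarithmic bound for the number of common zeros \cite{Ya26}, does not exclude this.

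The two-sorted setting and the predimension function are those of Zilber \cite{Zi03} and Zhang \cite{Zh26}. Unlike them, we do not axiomatize a class of structures. We build a back-and-forth system inside one saturated model, over the whole standard model. This is close in spirit to \cite{GK23}, where the transcendence problems are confined to a base field. The main tool is an Ax--Schanuel theorem in which o-minimal dimension replaces transcendence degree. It shows that the systems of equations we must solve are transversal, and transversality is a first-order condition. Among earlier results over proper o-minimal expansions of $\Ro$, the closest is that of Hieronymi \cite{Hi11}, on one power function and a dense subgroup of $\bR_{>0}$.

Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:ax} proves the Ax--Schanuel theorem. Sections \ref{sec:pred}--\ref{sec:bf} construct the back-and-forth system. Theorem \ref{thm:1} is proved in Section \ref{sec:open} and Theorem \ref{thm:2} in Section \ref{sec:gen}. Section \ref{sec:sch} derives the Shapiro property from Schanuel's conjecture, and Section \ref{sec:traj} proves Theorem \ref{thm:3}.

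\subsection*{Notations}

Definable means definable with parameters, unless a parameter set is specified. Letters such as $x,y,a$ may denote finite tuples, and $\ex$ and $\exp$ act coordinatewise. We write $\ld^K$ for $K$-linear dimension, $\ag{X}^K$ for $K$-linear span, and $\trd$ for transcendence degree. For an integer vector $\nu$ we put $y^\nu=\prod y_j^{\nu_j}$, and $y^M$ is defined row by row for an integer matrix $M$. A point of $S$ is identified with its pair of real coordinates. A subspace of $\bR^n$ is \emph{$K$-linear} if it is defined by linear equations over $K$.

\section{Preliminaries}\label{sec:pre}

Consider the structure on $\bR$ in which every relation is a primitive. Fix a $\kappa$-saturated elementary extension of it, with $\kappa$ larger than the size of its language. We write $\ns X$ for the extension of a set $X$, and keep the names of functions. \emph{Small} means of size less than $\kappa$, and \emph{transfer} refers to the elementarity of this extension. By transfer, $\ns\bQ$ and $\bC$ are linearly disjoint over $\bQ$.

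\subsection{Base structures}

We use the basic theory of o-minimal structures \cite{Dr98} freely. For an o-minimal expansion $\R_0$ of $\Ro$, let $\dcl$ be its definable closure in $\ns\bR$, and let $\rk_0$ be the associated dimension. To include spirals, we work in slightly greater generality than Theorem \ref{thm:1}.

\begin{definition}
A \emph{base} is a structure $\R=(\R_0,P)$, where $\R_0$ is o-minimal and rational on the circle, and either
\begin{itemize}
\item $P=\{1\}$, or
\item $P=\lambda^\bZ$ for some $\lambda>1$, and $\R_0$ is polynomially bounded with field of exponents $\bQ$.
\end{itemize}
We put $\rk(y/F):=\rk_0(y/F\cup\ns P)$. The Shapiro property over $\R$ is defined as in Definition \ref{def:intro}, for the sets $W=\bigcup_{g\in P^k}W_g$, where $(W_g)$ is an $\R_0$-definable family with $\dim D+\dim W_g<n$ for all $g$.
\end{definition}

Note that $\R$-elementary maps preserve $\rk$.

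\begin{fact}[{\cite{Dr85}, \cite[Section 8.6]{Mi05}}]\label{fact:qe}
If $P=\lambda^\bZ$, then $\R$ eliminates quantifiers in the language consisting of $<$, the $\{\lambda\}$-definable functions of $\R_0$, and the function $\lfloor t\rfloor=\max(P\cap(0,t])$, extended by $0$ for $t\leq0$.
\end{fact}

\begin{lemma}\label{le:cell}
Let $y\in\ns\bR^n$ satisfy an $\R$-formula $\phi$ over $F$. Then $\phi$ holds on a $C^1$-cell $W\ni y$ of dimension $\rk(y/F)$ that is $\R_0$-definable over $F\cup\ns P$.
\end{lemma}
\begin{proof}
By cell decomposition, it suffices to find any $\R_0$-definable set over $F\cup\ns P$ that contains $y$ and on which $\phi$ holds. This is trivial if $P=\{1\}$. Otherwise take $\phi$ quantifier-free, and remove the occurrences of $\lfloor\cdot\rfloor$ from the inside out. If $\lfloor h(y)\rfloor=g\neq0$, then $g\in\ns P$ and $\lfloor h\rfloor=g$ on the set $\{g\leq h<\lambda g\}$. If $g=0$, use the set $\{h\leq0\}$.
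\end{proof}

\subsection{Derivations}

Let $\R_0$ be o-minimal and let $E\se\ns\bR$ be $\dcl$-closed. A \emph{derivation over $E$} is a map $\partial:\ns\bR\to\ns\bR$ that vanishes on $E$ and satisfies
\[\partial f(a)=\sum_j\frac{\partial f}{\partial x_j}(a)\,\partial a_j\]
whenever $f$ is $E$-definable and $C^1$ near $a$; see \cite{JW08,FK21}.

Fix a $\dcl$-basis $(t_j)$ of $\ns\bR$ over $E$. Each element is of the form $f(t)$, where $f$ is $E$-definable and $C^2$ near $t$, and the germ of $f$ is unique. Partial differentiation of $f$ therefore gives commuting derivations $\partial_j$. The derivations over $E$ are exactly the sums $\sum h_j\partial_j$ with $h_j\in\ns\bR$. Let $da$ be the functional $\partial\mapsto\partial a$, and let $\Omega_E$ be the $\ns\bR$-span of all $da$. It has basis $(dt_j)$. Suitable choices of $(t_j)$ give the following.
\begin{enumerate}[label=(D\arabic*)]
\item The differentials of a tuple $a$ span a space of dimension $\rk_0(a/E)$. If $W\ni a$ is an $E$-definable $C^1$-cell of this dimension, then $T_aW$ consists of the vectors $\partial a$.
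\item The common constants of a set $\Delta$ of derivations over $E$ form a $\dcl$-closed set $E'$. The members of $\Delta$ are derivations over $E'$, and the restriction map $\Omega_E\to\Omega_{E'}$ kills $da$ for $a\in E'$.
\end{enumerate}
For $y=y'+iy''\in\ns S$ put $\theta(y):=dy/(iy)=y'dy''-y''dy'$. Then $\theta$ is a group homomorphism, and $\theta(y)$ spans the same space as $dy'$ and $dy''$. In particular, its kernel is $\ns S\cap E[i]$. We use $\theta$ to identify the tangent spaces of $S^n$ with $\bR^n$.

\subsection{Torus and exponential}

\begin{fact}[Kronecker]\label{fact:kr}
If the coordinates of $v\in\bR^n$ are $\bQ$-linearly independent, then $\{\ex(tv)\mid t\geq T\}$ is dense in $S^n$ for every $T$.
\end{fact}

\begin{fact}[{\cite[Theorem 3]{Ax71}}]\label{fact:ax}
Let $\Delta$ be a set of derivations of a field of characteristic $0$, with field of common constants $E$. Let $w,y$ be $n$-tuples with $y_j\neq0$ and $\partial y_j=y_j\partial w_j$ for all $\partial\in\Delta$. If $y$ is multiplicatively independent modulo $E$, then $\trd(w,y/E)\geq n+\operatorname{rank}(\partial w_j)_{\partial,j}$.
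\end{fact}

\begin{fact}[{\cite{La84}}]\label{fact:ml}
Let $\Gamma\se\bC^\times$ be a subgroup of finite rank, and let $W$ be a proper subvariety of $(\bC^\times)^n$. Then $W\cap\Gamma^n$ is covered by finitely many sets $\{y^\nu=\gamma\}$ with $\nu\in\bZ^n\setminus\{0\}$ and $\gamma\in\Gamma$.
\end{fact}

\begin{conjecture}[SC]
For all finite $w\se\bC$, we have $\trd(w,\exp w)\geq\ld^\bQ(w)$.
\end{conjecture}

For a finitely generated field $L\se\bC$, put
\[\delta^L(w):=\ld^L(w)+\trd(\exp w)-\ld^\bQ(w).\]
The statement SC$_L$ says that $\delta^L\geq-\trd L$ on $\bC$. It follows from SC, and we only use that $\delta^L$ is bounded below.

\begin{conjecture}[CIT, \cite{Zi02}]
For each subvariety $W\se(\bC^\times)^n$ defined and irreducible over $\bQ$, there is a finite union of proper algebraic subgroups that contains, for every algebraic subgroup $T$, all components of $W\cap T$ of dimension greater than $\dim W+\dim T-n$.
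\end{conjecture}

\section{Ax--Schanuel over an o-minimal structure}\label{sec:ax}

Fix a base $\R=(\R_0,P)$. Let $G=S^n\times\bR^m$, with exponential map $\exp_G(u,x)=(e^{iu},x)$. For a $C^1$-submanifold $W\se G$, let $\fl(W)\se\bR^{n+m}$ be the span of all its tangent spaces, translated to the identity.

\begin{lemma}\label{le:span}
If $W$ is $\R_0$-definable, then $\fl(W)=\fl_1\times\fl_2$, where $\fl_1\se\bR^n$ is $\bQ$-linear. In an $\R_0$-definable family, $\fl_1$ takes finitely many values.
\end{lemma}
\begin{proof}
Put $\fl=\fl(W)$. Choose $w_1,\dots,w_p\in W$ whose tangent spaces span $\fl$, with small connected definable neighbourhoods $W_j\se W$. Each $w_j^{-1}W_j$ lifts under $\exp_G$ to a connected manifold through $0$ whose tangent spaces lie in $\fl$, so the lift lies in $\fl$. By the submersion theorem, the sum of these lifts is a neighbourhood of $0$ in $\fl$. Hence $\exp_G(\fl\cap B)$ is definable for every small box $B$ around $0$.

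Let $\fl_1$ be the projection of $\fl$ to $\bR^n$. If it is not $\bQ$-linear, some vector in its reduced echelon basis has an irrational entry $s$. Set the other pivot coordinates equal to $0$, and project to the pivot of this vector and the position of $s$. This defines an arc of $\Gamma_s$, a contradiction.

Suppose that $\fl_1\times\{0\}\nsubseteq\fl$. Then there are $(c,c')\perp\fl$ and $\nu\in\fl_1\cap\bZ^n$ with $c\cdot\nu=-1$. For small $t$ there is a small $x$ with $(t\nu,x)\in\fl$, and every such $x$ satisfies $c'\cdot x=t$. The arc $\{e^{it\nu}\mid|t|\leq\varepsilon\}$ is semialgebraic, so the map $t\mapsto e^{it\nu}$ is definable near $0$. Then every $\Gamma_s$ has a definable arc, a contradiction.

In a family, the values of $\fl_1$ form a countable definable subset of a union of Grassmannians. Such a set is finite.
\end{proof}

The first half of the next proof is Ax's argument \cite{Ax71}. Lemma \ref{le:span} replaces the algebraic part of that argument.

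\begin{proposition}\label{prop:as}
Let $\Delta$ be a set of derivations over $E$ whose common constants are exactly $E$. Let $y\in\ns S^n$, $x\in\ns\bR^m$ and $\Lambda=\{\nu\in\bZ^n\mid y^\nu\in E[i]\}$. Suppose that the forms
\[\omega_l=c_l\cdot\theta(y)+c'_l\cdot dx,\qquad (c_l,c_l')\in E^{n+m},\quad l=1,\dots,p,\]
vanish on $\Delta$, and that $c_1,\dots,c_p$ are linearly independent modulo $\ag\Lambda^E$. Then $\omega_1,\dots,\omega_p$ are linearly independent in $\Omega_E$.
\end{proposition}
\begin{proof}
Otherwise take a relation $\sum f_l\omega_l=0$ with the fewest non-zero coefficients, one of which is $1$. Write $\omega_l=\sum_j\omega_{lj}dt_j$. Since the $\partial_j$ commute, $\partial_k\omega_{lj}=\partial_j\omega_{lk}$. Let $\partial=\sum h_k\partial_k\in\Delta$. Applying $\partial_j$ to $\sum_kh_k\omega_{lk}=0$ gives
\[\partial\omega_{lj}=-\sum_k(\partial_jh_k)\,\omega_{lk}.\]
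Therefore $\sum_lf_l\,\partial\omega_{lj}=0$, and applying $\partial$ to our relation gives $\sum(\partial f_l)\omega_l=0$. By minimality, all $f_l$ lie in $E$. We obtain $(c,c')\in E^{n+m}$ with $c\notin\ag\Lambda^E$ and $c\cdot\theta(y)+c'\cdot dx=0$.

Take an $E$-definable $C^1$-cell $W\ni(y,x)$ of dimension $\rk_0(y,x/E)$. By (D1), $(c,c')$ is orthogonal to its tangent space at $(y,x)$. This is an $E$-definable condition, so after shrinking $W$ it holds at all points of $W$. By Lemma \ref{le:span} and transfer, $\fl(W)=\ns\fl_1\times\fl_2$ for a $\bQ$-linear $\fl_1\se\bR^n$. So $c$ is an $E$-linear combination of integer vectors $\nu\perp\fl_1$. Each of these satisfies $\theta(y^\nu)=0$ and hence lies in $\Lambda$, a contradiction.
\end{proof}

\begin{corollary}\label{co:trans}
Let $\bR\se F\se\ns\bR$, let $D\se\bR^n$ be a subspace, and let $y\in\ns S^n$. Suppose that
\[\rk(y^M/F)+\dim M(D)\geq k\quad\text{for all }M\in\bZ^{k\times n}\text{ of rank }k.\]
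Let $W\se\ns S^n$ be a $C^1$-cell through $y$ of dimension $\rk(y/F)$, $\R_0$-definable over $F\cup\ns P$. Then $T_yW+\ns D=\ns\bR^n$.
\end{corollary}
\begin{proof}
Put $E_0=\dcl(F\cup\ns P)$, and let $\Theta\se\Omega_{E_0}$ be spanned by the forms $c\cdot\theta(y)$ with $c\in D^\perp$. By (D1), it suffices to show that $\dim\Theta\geq n-\dim D$.

Let $\Delta$ consist of all derivations over $E_0$ on which $\Theta$ vanishes, and let $E$ be its set of constants. By linear algebra, $da\in\Theta$ for all $a\in E$. Let the $k$ rows of $M$ form a basis of $\Lambda=\{\nu\mid y^\nu\in E[i]\}$. The kernel of $\Theta\to\Omega_E$ contains the differentials of $y^M$, so it has dimension at least $k-\dim M(D)$. The intersection of $D^\perp$ with the row space of $M$ has dimension exactly $k-\dim M(D)$. By Proposition \ref{prop:as}, the image of $\Theta$ in $\Omega_E$ has dimension at least $(n-\dim D)-(k-\dim M(D))$. Add the two bounds.
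\end{proof}

\section{Predimension}\label{sec:pred}

Fix a subfield $K\se\bR$. Let $A\se\ns V$ be a $K$-subspace and let $x\in\ns V^n$. Let $D$ be the $K$-linear subspace defined by the vectors $c\in K^n$ with $c\cdot x\in A$. If $a$ is the image of $x$ under a $K$-linear projection onto $A$, then $x\in a+\ns D$. We call $a+\ns D$ the \emph{locus} of $x$ over $A$. For every integer matrix $M$ we have $\ld^K(Mx/A)=\dim M(D)$.

\begin{definition}
A \emph{partial structure} is a pair $\A=(A,F)$, where $A\se\ns V$ is a small $K$-subspace containing $V$, and $F\se\ns\bR$ is a small set containing $\bR$ and the coordinates of $\ex(A)$. Put
\[\delta(x/\A):=\ld^K(x/A)+\rk(\ex(x)/F)-\ld^\bQ(x/A).\]
We call $\A$ \emph{strong} if $\delta(x/\A)\geq0$ for all finite $x\se\ns V$. An element $y\in\ns\bR$ is \emph{bound} over $\A$ if $\rk(y/F,\ex(x))=0$ for some, possibly empty, $x$ with $\delta(x/\A)=0$. Otherwise it is \emph{free}.
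\end{definition}

The value $\delta(x/\A)$ depends only on the $\bQ$-span of $x$ over $A$. For $B=A+\ag x^K$, we write $\A[x]:=(B,F\cup\ex(B))$.

\begin{lemma}\label{le:strong}
Let $\A=(A,F)$ be strong.
\begin{enumerate}
\item Suppose $\delta(x/\A)=0$. Then $\delta(u/\A)=0$ for every finite $u\se A+\ag x^K$ with $x\se A+\ag u^\bQ$, and $\A[x]$ is strong.
\item If $y$ is free over $\A$, then $(A,F\cup\{y\})$ is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Passing from $x$ to $u$ does not change $\ld^K$, and it raises $\rk$ by at most the increase in $\ld^\bQ$. So $0\leq\delta(u/\A)\leq\delta(x/\A)=0$. For any finite $w$ and all sufficiently large such $u$, we have $\delta(w/\A[x])=\delta(wu/\A)-\delta(u/\A)\geq0$.

(2) Adding $y$ to $F$ lowers $\delta(x/\A)$ by at most $1$. If $\delta(x/\A)=0$, then $y\notin\dcl(F\cup\ns P\cup\ex(x))$, so by exchange the value does not change.
\end{proof}

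Let $\I:=(V,\bR)$, and let $\delta_0(x):=\ld^K(x)+\rk(\ex(x)/\emptyset)-\ld^\bQ(x)$.

\begin{lemma}\label{le:shapiro}
The field $K$ has the Shapiro property over $\R$ if and only if $\I$ is strong. Both conditions hold if $\delta_0$ is bounded below on finite tuples from $\ns V$.
\end{lemma}
\begin{proof}
Suppose that $\delta(x/\I)<0$, where $x\in\ns V^n$ is $\bQ$-independent over $V$. After a translation by an element of $V^n$, its locus over $V$ is $\ns D$. There is an $\R_0$-definable family $(W_g)$ of sets of dimension at most $\rk(\ex(x)/\bR)<n-\dim D$ with $\ex(x)\in\ns W_g$ for some $g\in\ns P^k$. The Shapiro property and transfer would give $\nu\cdot x\in V$ for some integer vector $\nu\neq0$. So the Shapiro property fails.

Conversely, suppose that it fails for $D$ and a family $(W_g)$ defined with $p$ real parameters. Let $X$ be the solution set. For any non-zero integer vectors $\nu_1,\dots,\nu_l$ and any $c_1,\dots,c_l\in\ns\bR$, transfer gives a point of $\ns X$ outside the hyperplanes $\nu_j\cdot x=c_j$. By saturation there are $x_1,x_2,\ldots\in\ns X$ whose coordinates, taken together, are $\bQ$-independent over $V$. Then $\delta(x_1/\I)<0$, and $\delta_0(x_1\dots x_m)\leq p-m$ for every $m$.
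\end{proof}

By its definition, the Shapiro property holds for $K$ as soon as it holds for all finitely generated subfields of $K$.

\section{Kronecker property}\label{sec:kro}

Call a subspace $D\se\bR^m$ \emph{spread} if no non-zero integer vector is orthogonal to it. The next lemma adapts the density argument of \cite[Section 9]{Zh26}.

\begin{lemma}\label{le:density}
Let $D\se\bR^m$ be spread, and let $W\se S^m$ be a $C^1$-submanifold with $T_yW+D=\bR^m$ for some $y\in W$. Let $a\in\bR^m$, and let $H$ be a finite union of hyperplanes $\nu\cdot u=c$ with $\nu\in\bZ^m\setminus\{0\}$. Then there is $u\in(a+D)\setminus H$ with $\ex(u)\in W$.
\end{lemma}
\begin{proof}
Let $B$ be the open unit ball of $D$. The map $B\times W\to S^m$, $(v,w)\mapsto w\ex(-v)$, is a submersion at $(0,y)$, so its image has interior. Since $D$ is not a countable union of proper subspaces, it contains a vector $v_0$ with $\bQ$-independent coordinates. For large $t$, the set $a+tv_0+B$ misses $H$. By Fact \ref{fact:kr}, there is such a $t$ with $\ex(a+tv_0)=w\ex(-v)$ for some $(v,w)\in B\times W$. Take $u=a+tv_0+v$.
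\end{proof}

\begin{lemma}\label{le:locus}
Let $\A=(A,F)$ be strong, and let $u\in\ns V^m$ be $\bQ$-independent over $A$ with $\delta(u/\A)=0$. Let $a+\ns D$ be its locus over $A$, and let $\phi$ be an $\R$-formula over $F$ that holds at $\ex(u)$. Then $D$ is spread, and $\phi$ holds on a $C^1$-cell $W\se\ns S^m$ through $\ex(u)$, $\R_0$-definable over $F\cup\ns P$, such that
\[T_{\ex(u)}W\oplus\ns D=\ns\bR^m.\]
\end{lemma}
\begin{proof}
$D$ is spread because $u$ is $\bQ$-independent over $A$. Take $W$ from Lemma \ref{le:cell}. The inequalities $\delta(Mu/\A)\geq0$ are exactly the hypothesis of Corollary \ref{co:trans}. The sum is direct because $\dim W+\dim D=m$.
\end{proof}

Let $(Z_b)$ be a family of countable subsets of $\bR$ definable in $\R^K$. If $b$ is a tuple from $A\cup F$, we call $\ns Z_b$ a \emph{thin set over $\A$}. The collection of thin sets over $\A$ is small. By transfer, no finite union of them contains an interval.

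\begin{lemma}\label{le:thin}
If $\A$ is strong, then every element bound over $\A$ lies in a thin set over $\A$.
\end{lemma}
\begin{proof}
Such an element has the form $h(b,g,\ex(u))$, where $h$ is $\emptyset$-definable in $\R_0$, $b\se F$, $g\in\ns P^k$, and $u$ is as in Lemma \ref{le:locus}. Enlarging $b$ and $g$, we may assume that the cell given by that lemma is the member $\ns W_{b,g}$ of an $\R_0$-definable family of $C^1$-submanifolds. For real $a$ and $b$, put
\[Z_{a,b}:=\{h(b,g,\ex(v))\mid g\in P^k,\ v\in a+D,\ \ex(v)\in W_{b,g},\ T_{\ex(v)}W_{b,g}\oplus D=\bR^m\}.\]
For each $g$ the points $v$ in question are isolated, so $Z_{a,b}$ is countable.
\end{proof}

\section{Back-and-forth}\label{sec:bf}

Let $\F$ be the set of maps $f:(A,F)\to(A',F')$ between strong partial structures that consist of a $K$-linear bijection $A\to A'$ fixing $V$ and an $\R$-elementary bijection $F\to F'$ fixing $\bR$, and that satisfy $f\circ\ex=\ex\circ f$ on $A$.

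\begin{lemma}\label{le:extend}
Let $f:\A\to\A'$ belong to $\F$, and suppose that $\delta(x/\A)=0$. Then $f$ extends to a member of $\F$ with domain $\A[x]$.
\end{lemma}
\begin{proof}
Put $B=A+\ag x^K$. Consider the following conditions on variables $(z_b)_{b\in B}$:
\begin{enumerate}[label=(\roman*)]
\item $z_b=f(b)$ for $b\in A$, and the $z_b$ satisfy all $K$-linear equations that hold between the elements $b$;
\item $z_b\neq0$ for $b\neq0$;
\item the $\ex(z_b)$ satisfy the image under $f$ of the $\R$-type of $(\ex(b))_{b\in B}$ over $F$.
\end{enumerate}
A solution gives an extension of $f$ from $\A[x]$ onto some $\A'[x']$ with $\delta(x'/\A')=\delta(x/\A)=0$. It belongs to $\F$ by Lemma \ref{le:strong}(1). By saturation, it suffices to satisfy finitely many of the conditions.

Choose $u\in B^m$, $\bQ$-independent over $A$, such that $x\se A+\ag u^\bQ$ and each of the finitely many $b$ involved has the form $b=a_b+\nu_b\cdot u$ with $a_b\in A$ and $\nu_b\in\bZ^m$. Then $\delta(u/\A)=0$. Let $a+\ns D$ be the locus of $u$ over $A$. We look for a solution
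\[z_b=f(a_b)+\nu_b\cdot u',\qquad u'\in f(a)+\ns D.\]
Every such $u'$ satisfies (i), by the definition of the locus. Condition (ii) asks $u'$ to avoid finitely many hyperplanes with non-zero integer normal vectors. Since $\ex(z_b)=f(\ex(a_b))\ex(u')^{\nu_b}$, condition (iii) reduces to $\phi(\ex(u'),f(c))$ for a single $\R$-formula $\phi$ and a tuple $c\se F$ such that $\phi(\ex(u),c)$ holds.

By Lemma \ref{le:locus}, after enlarging $c$, there is an $\R_0$-definable family $(W_{c,g})$ of $C^1$-submanifolds of $S^m$ for which the following holds:
\begin{quote}
there is $g\in\ns P^k$ such that $\phi(\cdot,c)$ holds on $\ns W_{c,g}$, and $T_y\ns W_{c,g}+\ns D=\ns\bR^m$ at some point $y$.
\end{quote}
This is an $\R$-formula in $c$ with real parameters, so it also holds for $f(c)$. As $D$ is spread, the transfer of Lemma \ref{le:density} provides $u'$.
\end{proof}

\begin{proposition}\label{prop:bf}
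Every member of $\F$ is elementary in the language of $\R^K$.
\end{proposition}
\begin{proof}
The members of $\F$ preserve unnested atomic formulas, and $\F$ is closed under inverses. So it suffices to show that any element can be added to the domain of a given $f:(A,F)\to(A',F')$ in $\F$.

Suppose that $y\in\ns\bR$ is bound. By Lemma \ref{le:extend}, we may assume that $\rk(y/F)=0$. Extend $f$ to an $\R$-elementary map on $F\cup\{y\}$, by saturation. This changes $\delta$ on neither side, so the extension belongs to $\F$.

Suppose that $y\in\ns\bR$ is free, and let $p$ be its $\R$-type over $F$. Since $\rk(y/F)=1$, each formula of $p$ holds on an interval by Lemma \ref{le:cell}. The same is then true of $f(p)$. By saturation, $f(p)$ has a realization $y'$ outside all thin sets over $(A',F')$. By Lemma \ref{le:thin}, $y'$ is free. By Lemma \ref{le:strong}(2), the extension $y\mapsto y'$ belongs to $\F$.

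Finally, let $x\in\ns V$. By the previous cases we may assume that the coordinates of $\ex(x)$ lie in $F$. Then $\delta(x/A,F)=0$, and Lemma \ref{le:extend} applies.
\end{proof}

\section{Open core}\label{sec:open}

We deduce the following generalization of Theorem \ref{thm:1}. The argument is a variant of the criterion of Boxall and Hieronymi \cite{BH12}.

\begin{theorem}\label{thm:base}
If $K$ has the Shapiro property over a base $\R$, then $\R^K$ has no new open sets.
\end{theorem}
\begin{proof}
Consider the sets
\[Y=\{y\in\bR^n\mid y_j\notin Z^j_{y_1,\dots,y_{j-1}}\text{ for }j=1,\dots,n\},\]
where each $Z^j$ is an $\R^K$-definable family of countable sets. They are dense in $\bR^n$ and closed under finite intersections. Let $Y_\infty$ be the intersection of all the sets $\ns Y$.

Let $y\in Y_\infty$. By Lemma \ref{le:shapiro}, $\I$ is strong. Lemmas \ref{le:thin} and \ref{le:strong}(2) show by induction that $y_j$ is free over $(V,\bR\cup\{y_1,\dots,y_{j-1}\})$ and that $(V,\bR\cup y)$ is strong. In particular, $\rk(y/\bR)=n$. By Proposition \ref{prop:bf}, two points of $Y_\infty$ with the same $\R$-type over $\bR$ have the same $\R^K$-type over $\I$.

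Now let $U\se\bR^n$ be open and definable in $\R^K$. By compactness, there is an $\R$-definable set $X$ with $\ns U\cap Y_\infty=\ns X\cap Y_\infty$. By Lemma \ref{le:cell}, the points of $\ns X\cap Y_\infty$ are interior to $\ns X$, so we may take $X$ open. By compactness again, $U\cap Y=X\cap Y$ for one of the sets $Y$. Since $Y$ is dense, $U$ and $X$ have the same closure. Thus the closure of every open $\R^K$-definable set is definable in $\R$.

If $U\neq\bR^n$, apply this to the open set
\[U'=\{(y,\varepsilon)\mid0<\varepsilon<\operatorname{dist}(y,\bR^n\setminus U)\}.\]
A point $y$ lies in $U$ if and only if $(y,\varepsilon)\in\overline{U'}$ for some $\varepsilon>0$. Hence $U$ is definable in $\R$.
\end{proof}

\section{Generic exponents}\label{sec:gen}

Part (1) of Theorem \ref{thm:2} follows from Theorem \ref{thm:base} and the next proposition. The idea of differentiating with respect to the exponents comes from \cite{BKW10}.

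\begin{proposition}\label{prop:generic}
Let $\R=(\R_0,P)$ be a base in a countable language. There is a countable real closed field $C\se\bR$ such that every $K$ linearly disjoint from $C$ over $\bQ$ has the Shapiro property over $\R$.
\end{proposition}
\begin{proof}
The structure $\R'=(\R_0,\ex|_{[0,1]})$ is o-minimal, because the Pfaffian closure of $\R_0$ is o-minimal \cite{Sp99} and defines $\arctan$. Let $C$ be the definable closure of $P$ in $\R'$, and put $E=\ns C$. By transfer, $E$ is definably closed in the sense of $\R'$, it contains $\pi$, $\ns\bZ$ and $\ns P$, and it is linearly disjoint from $K$ over $\bQ$. We may assume that $K$ is generated by $p$ elements. By Lemma \ref{le:shapiro}, it suffices to show that $\delta_0\geq-p$.

Let $x\se\ns V$ be finite. We may assume that $x=(x',x'')$ is $\bQ$-independent, that $x'\se E$, and that $x''$ is $\bQ$-independent over $E$. Linear disjointness gives $\ld^K(x')=|x'|$. Put $y=\ex(x'')$ and $n=|x''|$.

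Let $\Delta$ be the set of all derivations over $E$ in the sense of $\R'$. They are also derivations in the sense of $\R_0$, and their common constants are $E$. Each $x''_j$ differs from an element of $\ns[0,1)$ by an element of $\ns\bZ\se E$. Hence the forms $\theta(y_j)-2\pi\,dx''_j$ vanish on $\Delta$. For the same reason, $y^\nu\in E[i]$ implies $\nu\cdot x''\in E$, and so $\nu=0$. By Proposition \ref{prop:as}, applied to $\R_0$, these $n$ forms are linearly independent. Thus
\[n\leq\rk_0(x'',y/E)\leq p+\ld^K(x''/x')+\rk_0(y/E).\]
Since $\rk_0(y/E)\leq\rk(\ex(x)/\emptyset)$, we obtain $\delta_0(x)\geq-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(2)]
Suppose that $\R$ defines an arc of $\Gamma_s$ with $s\notin\bQ$. Let $T$ be the set of transcendental $r\notin\bQ(s)$ such that $(\R,\Gamma_r)$ has no new open sets. Assume for a contradiction that $T$ is uncountable.

For $r\in T$ put $G_r=\bZ+r\bZ$. Then $G_r\cap sG_r=0$, and $(\ex(u),\ex(v))\in\Gamma_r$ if and only if $v-ru\in G_r$. Therefore
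\[v=ru\iff(\ex(u),\ex(v))\in\Gamma_r\ \text{ and }\ (\ex(su),\ex(sv))\in\Gamma_r.\]
Restricting to small $u$ and $v$, we see that $(\R,\Gamma_r)$ defines a compact arc of $\Gamma_r$. Its complement is open, so $\R$ defines this arc.

The language is countable. Hence there are $\varepsilon>0$ and a single $\R$-definable family $(f_b)$ of maps on the arc $\ex([-\varepsilon,\varepsilon])$ that includes $\ex(t)\mapsto\ex(rt)$ for uncountably many $r$. Restrict the family to those $b$ for which $f_b$ is $C^1$, fixes $1$, and has constant logarithmic derivative. Then $f_b(\ex(t))=\ex(r(b)t)$ for a definable function $r(b)$. The image of this function is infinite, so it contains an interval. On that interval, the pairs $(r(b),f_b(\ex(\varepsilon)))$ define the map $r\mapsto\ex(\varepsilon r)$. Thus $\R$ defines $\ex$ on every bounded interval.

For $r\in T$, the structure $(\R,\Gamma_r)$ now defines $G_r\cap(-\frac12,\frac12)$. The dense group $G_r$ is generated by its intersection with any interval around $0$. So $(\R,\Gamma_r)$ defines
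\[\{c\in\bR\mid c\,(G_r\cap(-\eta,\eta))\se G_r\cap(-\tfrac12,\tfrac12)\text{ for some }\eta>0\}=\{c\mid cG_r\se G_r\}.\]
As $r$ is transcendental, this set is $\bZ$. Then $\bR\setminus\bZ$ is a new open set, a contradiction.
\end{proof}

\section{Predimension inequality}\label{sec:sch}

\subsection{Complex powers}

Let $L\se\bC$ be a finitely generated field. For $w\se\ns\bC$ and a $\bQ$-subspace $B\se\ns\bC$, put
\[\delta^L(w/B):=\ld^L(w/B)+\trd(\exp w/\exp B)-\ld^\bQ(w/B).\]
The next result is essentially due to Zilber \cite[Section 4]{Zi15}. We give a proof in the form that we need.

\begin{proposition}\label{prop:zilber}
If $\delta^L$ is bounded below on $\bC$, then $\delta^L(w/\bC)\geq0$ for all finite $w\se\ns\bC$.
\end{proposition}
\begin{proof}
For all sufficiently large finite-dimensional $B\se\bC$ containing $2\pi i$, we have $\delta^L(w/\bC)=\delta^L(w/B)$. Among the finite-dimensional spaces containing one such sufficiently large space, choose $B$ with $\delta^L(B)$ minimal. Then $\delta^L(v/B)\geq0$ for all $v\se\bC$. We show that $\delta^L(w/B)\geq0$.

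Let $\Gamma=\exp B$, and let $E$ be the algebraic closure of $\bQ(\Gamma)$. For tuples $v$ in $\bC$ put
\[\alpha(v)=\ld^\bQ(v/B),\qquad\beta(v)=\ld^L(v/B),\qquad\gamma(v)=\trd(\exp v/E).\]
Extend these functions to $\ns\bC$ by transfer. They satisfy $\beta\leq\alpha\leq\beta+\gamma$. We may assume that $w=(w',w'')$ is $\bQ$-independent over $B$, that $\exp w'\se\ns E$, and that $y=\exp w''$ is multiplicatively independent modulo $\ns E$. Then $\gamma(w')=0$, so $\alpha(w')=\beta(w')$.

\emph{Step 1: $\delta^L(w''/B,w')\geq0$.} Put $n=|w''|$ and $d=\alpha(w)-\alpha(w')$. Then
\[d-\gamma(w)\leq\beta(w)-\beta(w')\leq\ld^L(w''/B,w').\]
Take the partial derivatives with respect to a transcendence basis of $\bC$ over $E$. They form a family indexed by a subset of $\bC$, which transfers to a set $\Delta$ of derivations of $\ns\bC$. The constants of $\Delta$ are $\ns E$, and the matrix $(\partial y_j)$ has rank $\gamma(w)$.

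By transfer, there are $n-d$ independent vectors $\nu\in\ns\bZ^n$ with $\exp(\nu\cdot w'')\in\ns E$, and they are orthogonal to the vectors $(\partial y_j/y_j)_j$. Hence there are $e_1,\dots,e_d\in\ns E^n$ such that $(\partial y_j/y_j)_j=\sum_lh_{\partial,l}\,e_l$ for suitable $h_{\partial,l}\in\ns\bC$. Adjoin indeterminates $\tau_1,\dots,\tau_d$, and put $\partial\tau_l=h_{\partial,l}$. The new constant field meets $\ns\bC$ in $\ns E$. Fact \ref{fact:ax}, applied to $\sum\tau_le_l$ and $y$, gives $d+\trd(y/\ns E)\geq n+\gamma(w)$. Together with the previous inequality, this proves Step 1.

\emph{Step 2: reduction to $\ns B$.} Put $m=|w'|$. Write the locus of $w'$ over $\ag B^L$ as $a+\ns D$, with $D\se\bC^m$ defined over $L$. Let $M\in\bZ^{k\times m}$ have rank $k$, with kernel the largest subspace of $D$ defined over $\bQ$.

Suppose that a standard point $z\in a+D$ has $\alpha(z)=\beta(z)$. Its $\bQ$-affine locus over $B$ then equals its $L$-affine locus over $\ag B^L$, so it lies in $a+D$. Its direction therefore lies in $\ker M$, and $Mz\in B^k$. By transfer, $v:=Mw'$ lies in $\ns B^k$. Moreover,
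\[\ld^L(w'/B,v)=\dim(D\cap\ker M)=m-k=\ld^\bQ(w'/B,v),\]
so $\delta^L(w'/B,v)\geq0$.

\emph{Step 3: $\delta^L(v/B)\geq0$.} After changing the basis modulo $B$, we may assume that $v=(v',v'')$, where $v'\se2\pi i\,\ns\bZ$ and $\exp v''\se\ns\Gamma$ is multiplicatively independent modulo $\Gamma$. Since $\ns\bQ$ and $\bC$ are linearly disjoint, $\ld^L(v'/B)=|v'|$. By Fact \ref{fact:ml} and transfer, $\exp v''$ is algebraically independent over $\bC$. This proves Step 3.

The sum of the three inequalities is $\delta^L(w/B)\geq0$.
\end{proof}

\subsection{Powers, spirals and the exponential}

We consider three kinds of structures $(\R_0,P)$, in which $\R_0$ expands $\Ro$ by the following \emph{basic functions}:
\begin{enumerate}[label=(\alph*)]
\item finitely many real powers $s\mapsto s^r$ on $\bR_{>0}$, possibly none, with $P=\{1\}$;
\item the map $s\mapsto s^{i\omega}$ on $[1,\lambda]$, where $\omega>0$ and $\lambda=e^{2\pi/\omega}$, with $P=\lambda^\bZ$;
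\item the real exponential, with $P=\{1\}$.
\end{enumerate}
We call the numbers $r$ in (a), and $i\omega$ in (b), the \emph{exponents}. In (b), $\R_0$ is a reduct of $\bR_{\mathrm{an}}$, so it is polynomially bounded with field of exponents $\bQ$.

These structures $\R_0$ are o-minimal and model complete, with real constants in (a) and (b) \cite{Mi94,Ga96,Wi96}. By Jones and Wilkie \cite[Theorem 4.2]{JW08}, every tuple in the definable closure of a set is then part of a non-singular solution of a square system of equations over that set. The equations are polynomial in the unknowns and in values of the basic functions. The same result is used in \cite{Hi11}. Differentiating the system over a $\dcl$-basis gives the following form of it.

\begin{fact}\label{fact:jw}
Let $F\se\ns\bR$ be a subfield, containing $\bR$ in cases (a) and (b), and let $a$ be a finite tuple. There are basic functions $h_1,\dots,h_p$, and points $s_1,\dots,s_p\in\dcl(F,a)$ in their domains, with the following property. Modulo the forms
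\[\eta_j=d(h_j(s_j))-h_j'(s_j)\,ds_j,\]
the K\"ahler differentials over $F$ of $a$, the $s_j$ and the $h_j(s_j)$ span a space of dimension at most $\rk_0(a/F)$.
\end{fact}

In case (c), the form $d(e^s)/e^s-ds$ is $\bQ$-linear in $s$. So Fact \ref{fact:jw} gives a tuple $s\se\dcl(F,a)$ with
\begin{equation}\label{eq:exp}
\trd(a,s,e^s/F)\leq\rk_0(a/F)+\ld^\bQ(s).
\end{equation}
If $F=\bR$, we may replace $\ld^\bQ(s)$ by $\ld^\bQ(s/\bR)$.

\begin{lemma}\label{le:compare}
In case (a) or (b), let $L$ contain $K$ and the exponents. Let $x\in\ns V^n$ be $\bQ$-independent over $V$, and let $g\se\ns P$ be finite. There are positive $s_j\in\dcl(\bR,g,\ex(x))$ and exponents $r_j$ such that $w=(2\pi ix,(\log s_j)_j,(r_j\log s_j)_j)$ satisfies
\[\delta^L(w/\bC)\leq\ld^K(x/V)+\rk_0(\ex(x)/\bR,g)-n.\]
If $g$ is empty, then the $s_j$ lie in the domains of the basic functions.
\end{lemma}
\begin{proof}
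Apply Fact \ref{fact:jw} to $\ex(x)$ over $\bR(g)$. In case (b), add the coordinates of $g$ to the list of the $s_j$, with exponent $i\omega$. Put $u_j=\log s_j$. For $z\in\ns\bC$, let $\ell(z)=d(\exp z)/\exp z$, a K\"ahler differential over $\bC$. Up to a scalar, $\eta_j=\ell(r_ju_j)-r_j\ell(u_j)$. For the added entries this form is a non-zero multiple of $ds_j$, because $s_j^{i\omega}=1$. So, if the $\eta_j$ span a space of dimension $q$, then
\[\trd(\exp w/\bC)\leq\rk_0(\ex(x)/\bR,g)+q.\]

Let $\Lambda$ be the $\bQ$-span of $w$ in $\ns\bC/\bC$. Each entry of $w$ is real or purely imaginary, so $\Lambda=\Lambda_{\mathrm{re}}\oplus\Lambda_{\mathrm{im}}$. The kernel $N$ of the multiplication map $\Lambda\otimes_\bQ L\to\ns\bC/\bC$ has dimension $\ld^\bQ(w/\bC)-\ld^L(w/\bC)$ over $L$. It contains the following two subspaces.
\begin{itemize}
\item $N_1$ is spanned by the elements $r_ju_j\otimes1-u_j\otimes r_j$. The $L$-linear extension of $\ell$ sends these to the $\eta_j$, so $\dim N_1\geq q$.
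\item $N_2\se\Lambda_{\mathrm{im}}\otimes L$ is spanned by the $K$-linear relations between the $2\pi ix_j$ modulo $\bC$. It has dimension $n-\ld^K(x/V)$.
\end{itemize}
In case (a), $N_1\se\Lambda_{\mathrm{re}}\otimes L$. In case (b), $N_1$ is the graph of a linear map $\Lambda_{\mathrm{re}}\otimes L\to\Lambda_{\mathrm{im}}\otimes L$. In both cases $N_1\cap N_2=0$. The lemma follows, since $\delta^L(w/\bC)=\trd(\exp w/\bC)-\dim N$.
\end{proof}

The next lemma is in the line of the non-definability results of \cite{Bi97,Ty12}.

\begin{lemma}\label{le:rational}
In all three cases, $\R_0$ is rational on the circle. Hence $(\R_0,P)$ is a base.
\end{lemma}
\begin{proof}
Real powers are definable in $\Rexp$, so we only treat (b) and (c). Suppose that an arc of $\Gamma_\sigma$ is definable, with $\sigma\notin\bQ$. Let $\varepsilon\neq0$ be infinitesimal, and put $x=(\varepsilon,\sigma\varepsilon)$. Then $\rk_0(\ex(x)/\bR)=1$. Let $H$ be the definable closure of $\bR\cup\{\varepsilon\}$ in the o-minimal structure $\bR_{\mathrm{an},\exp}$. The derivation $d/d\varepsilon$ of $H[i]$ has constant field $\bC$. By Fact \ref{fact:ax}, for each tuple $w$ used below,
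\begin{equation}\label{eq:hardy}
\trd(w,\exp w/\bC)\geq\ld^\bQ(w/\bC)+1.
\end{equation}

In case (b), apply Lemma \ref{le:compare} with $K=\bQ(\sigma)$, $L=K(i\omega)$ and $g$ empty. The $s_j$ are bounded, so $w$ and $\exp w$ lie in $H[i]$. The lemma gives $\delta^L(w/\bC)\leq0$, whereas \eqref{eq:hardy} gives $\delta^L(w/\bC)\geq1$.

In case (c), take $s$ from \eqref{eq:exp} with $a=\ex(x)$ and $F=\bR$, and put $w=(2\pi ix,s)$. Then $\trd(w,\exp w/\bC)\leq2+\ld^\bQ(s/\bR)=\ld^\bQ(w/\bC)$, contradicting \eqref{eq:hardy}.
\end{proof}

\begin{proposition}\label{prop:shapiroSC}
Let $K\se\bR$ be finitely generated. It has the Shapiro property over $(\R_0,P)$
\begin{enumerate}
\item in cases (a) and (b), if SC$_L$ holds for the field $L$ generated by $K$ and the exponents;
\item in case (c), if SC and CIT hold.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $x$ be $\bQ$-independent over $V$, and choose $g\se\ns P$ with $\rk_0(\ex(x)/\bR,g)=\rk(\ex(x)/\bR)$. Lemma \ref{le:compare} and Proposition \ref{prop:zilber} give $\delta(x/\I)\geq0$. Apply Lemma \ref{le:shapiro}.

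(2) We first derive a uniform form of SC, following \cite{Zi02}. Let $W\se(\bC^\times)^n$ be irreducible over $\bQ$. Let $w\in\bC^n$ be such that $y=\exp w$ lies in $W$, outside the finite union given by CIT. Let $T$ be the smallest algebraic subgroup containing $y$. Then $\trd(y)\leq\dim W+\dim T-n$, while SC gives $\trd(2\pi i,w,y)\geq\dim T+1$. So $\trd(2\pi i,w/\bQ(y))\geq n+1-\dim W$.

Now let $w\in\ns\bC^n$ have multiplicatively independent exponentials. Taking for $W$ the Zariski closure of $\exp w$ over $\bQ$, we obtain by transfer
\begin{equation}\label{eq:usc}
\trd(\exp w)+\trd\big(2\pi i,w/\ns\bQ(\exp w)\big)\geq n+1.
\end{equation}

We show that $\delta_0\geq-\trd K$. Let $x=(x',x'')$ be $\bQ$-independent, with $x'\se\ns\bZ$ and $\ex(x'')$ multiplicatively independent. Every finite tuple has a $\bQ$-basis of this form. By linear disjointness, $\ld^K(x')=|x'|$. Take a $\bQ$-independent $s$ from \eqref{eq:exp} with $a=\ex(x'')$ and $F=\bQ$, and put $w=(2\pi ix'',s)$. Then $\exp w$ is multiplicatively independent, and \eqref{eq:usc} gives
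\begin{align*}
|x''|+|s|+1&\leq1+\trd K+\ld^K(x''/x')+\trd(s,\exp w)\\
&\leq1+\trd K+\ld^K(x''/x')+\rk(\ex(x'')/\emptyset)+|s|.
\end{align*}
Hence $\delta_0(x)\geq-\trd K$, and Lemma \ref{le:shapiro} applies.
\end{proof}

\section{Trajectories}\label{sec:traj}

The following classification is essentially in \cite{Mi11}. We recall the argument.

\begin{lemma}\label{le:class}
Every bounded trajectory is a linear image of some $\Gamma_a$. If $\G_0$ is a set of unbounded trajectories, then $(\Ro,\G_0)$ either defines $\bZ$, or is interdefinable with an expansion of $\Ro$ by real powers, with a structure of type (b), or with $\Rexp$.
\end{lemma}
\begin{proof}
By the Jordan normal form, a trajectory is the image, under an injective real-linear map, of a set
\[\{(t^je^{\mu t})_{\mu\in\Sigma,\ 0\leq j<m_\mu}\mid t\in\bR\},\]
where $\Sigma\se\bC$ is finite. There are three cases.
\begin{itemize}
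\item All $m_\mu=1$ and all $\operatorname{Re}\mu=0$. This is the bounded case, and the set is some $\Gamma_a$.
\item Some $m_\mu>1$. Then $t$ is a semialgebraic function of the point, so the set is interdefinable with the maps $t\mapsto e^{\mu t}$. These define $\bZ$ if some $\mu$ is not real. Otherwise they generate $\Ro$ or $\Rexp$.
\item All $m_\mu=1$ and some $\operatorname{Re}\mu_0\neq0$. Using the parameter $s=|e^{\mu_0t}|$, the set is interdefinable with finitely many maps $s^r$ and $s^{i\omega}$ on $\bR_{>0}$, with $r$ and $\omega$ real.
\end{itemize}
For $\omega>0$, the map $s^{i\omega}$ on $\bR_{>0}$ is interdefinable with the structure of type (b), and replacing $\omega$ by a positive rational multiple gives the same structure. Suppose that this map is definable together with an irrational real power, or together with $s^{i\omega'}$ where $\omega'/\omega\notin\bQ$. Then $\lambda^\bZ$ and $\lambda^{r\bZ}$ are definable for some irrational $r$, and hence so is $\bZ$ by \cite[Theorem 1.3]{Hi10}. Since $\Rexp$ defines all real powers, only the listed structures remain.
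\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
If $(\Ro,\G_0)$ defines $\bZ$, then it defines every open set, and there is nothing to prove. Otherwise it is one of the other structures in Lemma \ref{le:class}.

Assume (1) or (2). A given open set $U$ is defined using finitely many trajectories. So it is definable in $\R^K$, where $K$ is finitely generated and $\R$ is a reduct of $(\Ro,\G_0)$ of type (a), (b) or (c). Type (c) is not needed under (1). By Lemma \ref{le:rational}, Proposition \ref{prop:shapiroSC} and Theorem \ref{thm:base}, $U$ is definable in $\R$.

Assume (3). By Lemma \ref{le:rational}, $(\Ro,\G_0)$ is interdefinable with a base in a countable language. Take the countable field given by Proposition \ref{prop:generic}, and apply Theorem \ref{thm:base}.
\end{proof}

\end{document}
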